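\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Vg}{V_{\rm geo}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{Thermodynamic Volume of Kerr--bolt--AdS Spacetimes\\ in All Dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The volume conjugate to the cosmological constant has been computed for spacetimes with both rotation and nut charge in four dimensions, with symmetric Misner strings. We find it for the general Kerr--NUT--AdS metric in every dimension $D\ge4$, with all rotation and nut parameters and arbitrary placement of Misner strings and conical defects, and we derive the First Law and the Smarr relation. Each string enters through its area and its Komar angular momenta. With these variables, the existence of a mass function and agreement with Kerr--AdS fix the time translation, and hence the volume, uniquely. The Lorentzian volume is positive whenever the mass is non--negative. We also correct the original Euclidean Kerr--bolt--AdS volume and prove that the corrected one is positive when the Misner periodicity condition is imposed.
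\end{abstract}

\section{Introduction}

A negative cosmological constant can be included in black hole thermodynamics as a pressure, $p=-\Lambda/8\pi=(D-1)(D-2)/16\pi l^{2}$, where $l$ is the AdS radius and Newton's constant is set to one. The mass is then an enthalpy, and its derivative with respect to $p$ defines a volume \cite{KRT}. For Kerr--AdS black holes, Cveti\v{c}, Gibbons, Kubiz\v{n}\'ak and Pope \cite{CGKP} found
\begin{equation}
V=\frac{r_{+}A_H}{D-1}+\frac{8\pi}{(D-1)(D-2)}\sum_I a_IJ_I ,\label{cgkp}
\end{equation}
where $A_H$ is the horizon area and $a_I$, $J_I$ are the rotation parameters and angular momenta. Johnson \cite{Johnson} computed the volumes of Taub--NUT--AdS and Taub--bolt--AdS. MacDonald \cite{MacDonald} combined rotation and nut charge in four dimensions, reading off a volume from an assumed Smarr relation. He gave graphical evidence that it is positive, and asked for the extension to higher dimensions.

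It was later understood that the Misner strings need their own terms in the First Law \cite{HKM,BGHK1,BGHK2}. On this basis Rodr\'{\i}guez and Rodriguez \cite{RR} gave a First Law and a volume for four--dimensional Kerr--NUT--AdS with symmetric strings. They left open both general $D$ and asymmetric strings, and the second problem is raised again in ref.~\cite{TA}. Wu and Wu \cite{WW26} have added electric charge and a variable conical deficit, using different nut variables, again for $D=4$ and symmetric strings. The higher--dimensional First Laws with nut charge that we know of, such as ref.~\cite{WW22}, have no rotation. One obstacle is that there is no evident way to select the time translation of a Kerr--NUT--AdS metric \cite{KK}.

Here we treat the general metric of Chen, L\"u and Pope \cite{CLP}, in even and odd dimensions, with arbitrary azimuthal Killing vectors. We regard each string as a Killing horizon with its own area and Komar angular momenta, an idea we take from the four--dimensional work of refs.~\cite{BGHK1,BGHK2,CG1,CG2}.\footnote{Other nut variables are in use \cite{TA,WW26,LLM}. Since $V$ is a partial derivative, it depends on that choice, and our uniqueness statement refers to the geometric variables used here.} We obtain an exact variational identity for every choice of time translation, and show that exactly one choice extends Kerr--AdS thermodynamics. The resulting volume is eq.~(\ref{main}). It contains (\ref{cgkp}) and the volumes of refs.~\cite{HKM,RR} as special cases.

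Section 2 puts the metrics in a form suited to all $D$. Section 3 derives the thermodynamics and the volume, and Section 4 examines examples and positivity. The longer calculations are given in full in the Appendix.

\section{The Geometry}

Write $D=2k+2+\ep$ with $k\ge1$ and $\ep\in\{0,1\}$, and let $N=k+1+\ep$. The non--Killing coordinates $x_\mu$ are $x_0=r$ and $x_i$, $i=1,\dots,k$. The Killing coordinates $\phi^A$ are $\phi^0=\tau$ and $N-1$ angles $\phi^I$ of period $2\pi$. We call $z_\mu=x_\mu^2$ the nodes, and for odd $D$ we add a constant node $z_{k+1}=0$. With $j$ running over all $N$ nodes, set
\begin{equation}
u_j(z)=\prod_{j'\ne j}(z-z_{j'}),\qquad U_j=u_j(z_j).
\end{equation}
Choose a basis $P^A(z)$ of the polynomials of degree less than $N$. For $f=f_AP^A$ and a Killing vector $\zeta=\zeta^A\partial_A$, write $[f]=f_A\,d\phi^A$ and $\langle\zeta,f\rangle=\zeta^Af_A$. The Euclidean metric is
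\begin{equation}
ds^2=\sum_{\mu}\frac{U_\mu}{Y_\mu}\,dx_\mu^2+\sum_{j}\frac{Y_j}{U_j}\,[u_j]^2,\qquad
Y_\mu=\Phi(x_\mu^2)-2b_\mu x_\mu^{1+\ep},\label{metric}
\end{equation}
with $Y_{k+1}=\Phi(0)\neq0$ for odd $D$. Here $\Phi$ is a polynomial of degree $N$ with leading coefficient $1/l^2$, $b_0=m$ is the mass parameter, and the $b_i$ are nut parameters. The metric satisfies \cite{CLP,HHOY}
\begin{equation}
\mathrm{Ric}=-\gamma\,g,\qquad \gamma=\frac{D-1}{l^2}=\frac{16\pi p}{D-2}.
\end{equation}
The coordinates of those references correspond to $P^A=(-1)^Az^{N-1-A}$. Leaving the $P^A$ free allows any choice of azimuthal vectors $\partial_I$, and so any placement of the strings and conical defects.

Each $x_i$ runs between adjacent simple roots $x_i^\pm$ of $Y_i$, and $r\ge r_+>0$, where $r_+$ is the largest root of $Y_0$ and is simple. We assume that these roots are non--zero, that the nodes are distinct throughout this region, and that $Y_j/U_j>0$ in its interior.\footnote{For Kerr--AdS with $D\ge6$ neighbouring intervals touch. Small differences $b_{i+1}-b_i$ of the appropriate signs separate them. Our expressions for $M$, $J_I$ and $V$ are analytic in the endpoints and extend through that limit. We say ``bolt'' for the Euclidean solutions, as in ref.~\cite{MacDonald}, and ``Kerr--NUT--AdS'' for the family as a whole.}

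Two kinds of Killing vector will be needed:
\begin{equation}
e(z)=P^A(z)\,\partial_A,\qquad \xi=\lim_{z\to\infty}z^{1-N}e(z)\equiv\lambda\,(\partial_\tau+\omega^I\partial_I).
\end{equation}
Thus $\langle e(z),f\rangle=f(z)$, while $\langle\xi,f\rangle$ is the coefficient of $z^{N-1}$ in $f$. We assume that the principal vector $\xi$ is not a combination of the $\partial_I$, and orient $\tau$ so that $\lambda>0$.

The coordinate region has $2k+1$ faces $F$. They are the bolt $H$ at $r=r_+$ and $2k$ strings at $x_i=x_i^\pm$. For a face $x_\mu=y$, let $\eta_F=+1$ if $y$ is a lower endpoint and $\eta_F=-1$ otherwise. The vector $e_F=e(y^2)$ vanishes on $F$, and at small proper distance $\varrho$ its norm is $|Y_\mu'(y)|\varrho/2$. We therefore define
\begin{equation}
t_F=P^0(y^2),\qquad e_F=t_F(\partial_\tau+\Omega_F^I\partial_I),\qquad T_F=\frac{Y_\mu'(y)}{4\pi t_F},\label{TF}
\end{equation}
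so that $2\pi|T_F|$ is the surface gravity. We take $t_F\ne0$ for now.

The volume element per unit $\tau$, integrated over the $\phi^I$, is $\rho\,dr\,d^kx$ with
\begin{equation}
\rho=C\prod_\mu x_\mu^{\ep}\prod_{\mu<\nu}(z_\mu-z_\nu)\equiv r^{-\ep}U_0\,\sigma(x_1,\dots,x_k),\qquad
|C|=\frac{(2\pi)^{N-1}|\Phi(0)|^{\ep/2}}{|\det P|},\label{rho}
\end{equation}
where $\det P$ is the determinant of the coefficients of the $P^A$. Note that $x_\mu^{\ep}\rho/U_\mu$ does not depend on $x_\mu$. The angular geometry will enter the volume only through a number and a monic polynomial,
\begin{equation}
\A=\int\sigma\,d^kx,\qquad w(z)=\frac1\A\int u_0(z)\,\sigma\,d^kx\equiv w_AP^A(z).\label{w}
\end{equation}
The polynomial can be found by linear algebra. It is the unique monic polynomial of degree $N-1$, divisible by $z^\ep$, such that
\begin{equation}
\int_{x_i^-}^{x_i^+}w(x^2)\,x^{-\ep}\,dx=0,\qquad i=1,\dots,k.\label{orth}
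\end{equation}
This is the usual argument for Heine's formula for orthogonal polynomials. Up to the factor $\A$, the integral in (\ref{orth}) is that of $\rho$ with $x_0$ and $x_i$ running over the same interval, so it vanishes by antisymmetry. Two solutions would differ by $z^\ep$ times a polynomial of degree less than $k$ with a zero in each of the $k$ intervals, so they coincide.

Lorentzian metrics are obtained by taking the $x_i$ imaginary with $Y_i$ real, putting $\tau=it$, and replacing $P^I$ by $-iP^I$. Our derivations use only algebraic identities and integration along the coordinate segments, so they hold in both signatures. The factors of $i$ cancel within each pair of conjugate variables, and we drop them in Lorentzian formulae.

\section{Gravitational Thermodynamics and the Volume}

Let $G$ be the $N\times N$ matrix $g_{AB}$. The matrices $\K^\mu=\rho\,g^{\mu\mu}G^{-1}\partial_\mu G$ contain the Komar densities $2\rho\nabla^\mu\zeta^A$ of all the Killing vectors. Since $\nabla^2\zeta=\gamma\zeta$, they obey
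\begin{equation}
\sum_\mu\partial_\mu\K^\mu=2\gamma\rho\,\id.\label{cons}
\end{equation}
Cut the space off at $r=R$, and let $\zeta\otimes f$ denote the matrix $\zeta^Af_B$. We show in the Appendix that the flux through a face is $\eta_F\int_F\K^\mu=e_F\otimes Q_F$, where
\begin{equation}
Q_F(z)=\frac{\eta_F}{y}\int_F\frac{\rho}{U_\mu}\Big[h(z)-\gamma(z-y^2)u_\mu(z)\Big]
-\frac{\eta_F}{y}\int_{F\cap\{r=R\}}\frac{\sigma R^{1-\ep}Y_0}{U_\mu}\,u_0(z).\label{QF}
\end{equation}
The last term is absent for the bolt, and
\begin{equation}
h(z)=2z\Phi'(z)-(1+\ep)\Phi(z),\qquad\text{so that}\qquad h(z_\mu)=x_\mu Y_\mu'-(1+\ep)Y_\mu.\label{h}
\end{equation}
We assign to each face
\begin{equation}
c_F=\eta_F\int_F\frac{\rho}{U_\mu},\qquad S_F=\frac{t_Fc_F}{4},\qquad J_{F,I}=-\frac{t_F}{16\pi}\langle\partial_I,Q_F\rangle.\label{SJ}
\end{equation}
Up to an orientation sign, $S_F$ is a quarter of the area of a constant--$\tau$ section of $F$. The $J_{F,I}$ are the Komar angular momenta of that section. From (\ref{QF}) and (\ref{h}) we have $\langle e_F,Q_F\rangle=c_FY_\mu'(y)$, which gives
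\begin{equation}
t_F\langle\partial_\tau,Q_F\rangle=16\pi\,(T_FS_F+\Omega_F\cdot J_F).\label{local}
\end{equation}

The strings are infinitely long, so their charges must be regularized. All our integrals have convergent Laurent expansions at large $R$, without logarithms, and we keep the coefficient of $R^0$. In radial integrals this replaces $\int_{r_+}^R$ by $-\int_0^{r_+}$. In particular $\int\rho$ becomes $-\Vg$, where we define
\begin{equation}
\Vg=\A\int_{r_0}^{r_+}w(r^2)\,r^{-\ep}\,dr,\qquad \E=\frac{(m-m_0)\A}{8\pi},\label{Vgeo}
\end{equation}
with $r_0=m_0=0$ for the moment. Terms evaluated at $r=R$ are affine in $m$. For even $D$ their $m$--independent parts are odd in $R$ and drop out. For odd $D$ these parts can leave finite remainders, which involve neither $m$ nor $r_+$ and which we remove below. The symbol $\doteq$ denotes equality of finite parts up to such remainders and their variations.

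The flux of $\K^0$ through $r=R$ is also computed in the Appendix. With it, the integral of (\ref{cons}) reads
\begin{equation}
\sum_Fe_F\otimes Q_F\doteq m\A\big[2(D-1)\,\xi\otimes w-4\cdot\id\big]+2\gamma\Vg\,\id.\label{master}
\end{equation}
Define
\begin{equation}
J_I=-(D-1)\E\lambda w_I,\qquad M=(D-2)\E+\omega\cdot J,\qquad V=\Vg+\frac{\omega\cdot J}{2p}.\label{MJV}
\end{equation}
We will see that these choices of $M$ and $V$ are forced. Take the $\tau$ row of (\ref{master}), and use (\ref{local}) and $\langle\xi,w\rangle=\lambda(w_0+\omega^Iw_I)=1$. The result is
\begin{equation}
\sum_FJ_{F,I}\doteq J_I,\qquad
\mathcal G\equiv M-\sum_F(T_FS_F+\Omega_F\cdot J_F)\doteq\E-\frac{\gamma\Vg}{8\pi}.\label{G}
\end{equation}
Eliminating $\E$ gives the Smarr relation
\begin{equation}
(D-3)M\doteq(D-2)\sum_F(T_FS_F+\Omega_F\cdot J_F)-2pV.\label{smarr}
\end{equation}
This holds for every choice of $\partial_\tau$, so it cannot determine the volume by itself. The missing information is in the following identity, proved in the Appendix. For arbitrary variations of $\Phi$, the $b_\mu$ and the $P^A$,
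\begin{align}
\delta M&\doteq\sum_F(T_F\,\delta S_F+\Omega_F\cdot\delta J_F)+V\delta p+\Theta,\label{first}\\
\Theta&=\frac1l\,J\cdot\delta(l\omega)-\E\,\delta\ln W,\qquad W=\A\lambda^{D-1}.\label{Theta}
\end{align}

For even $D$, eqs.~(\ref{G})--(\ref{first}) are already equalities. For odd $D$ we make a background subtraction. Let $F_*$ be the string $x_i=y_*$ with the largest value of $y^2$. Regard $r_+$ as independent, with $m=\Phi(r_+^2)/2r_+^2$. The identities are rational in $r_+$, so they also hold at $r_+=y_*$, where $m=b_i$, and the remainders there are the same. At that value the bolt has the same $T$ and $\Omega$ as $F_*$, so its charges can be counted with those of $F_*$. The identities are linear in $\E$, $\Vg$, $S_F$ and $J_F$, and the only coefficients that depend on $r_+$ are $T_H$ and $\Omega_H$. Subtracting the identities at $r_+=y_*$ therefore turns (\ref{G})--(\ref{first}) into equalities, with
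\begin{equation}
r_0=y_*,\qquad m_0=b_i\qquad(D\text{ odd}).
\end{equation}
The string charges are now measured from their values at $r_+=y_*$, and the charges of the bolt are unchanged. We use these definitions from here on.

It remains to deal with $\Theta$. Already for Kerr--AdS the First Law requires a particular time translation \cite{GPP}, and for accelerating black holes it requires a rescaling of time \cite{AAG}.\footnote{For the role of the principal vector and of $\Vg$ in the Kerr--AdS case, see ref.~\cite{Ballik}.} We work in Lorentzian signature, and put $\alpha_I=l^2\omega^I$ and $\Xi_I=1-\alpha_I^2/l^2$. The vectors $\partial_I$ are part of the definition of the spacetime, but we may still send $t\to ct$ and $\phi^I\to\phi^I+v^It$. This acts by $\lambda\to c\lambda$ and $\omega\to(\omega+v)/c$, and it leaves $\lambda\A$ and $w_I$ unchanged. We use this freedom to impose
\begin{equation}
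-(D-1)\lambda w_I=\frac{2\alpha_I}{\Xi_I},\qquad W\prod_I\Xi_I=|S^{D-2}|,\qquad \Xi_I>0,\label{frame}
\end{equation}
where $|S^{D-2}|$ is the area of the unit sphere.

\emph{These conditions always have exactly one solution.} Let $q_I=-(D-1)w_I/l$. For given $\lambda$, the first and third conditions determine $\alpha_I$, and give $2/\Xi_I=1+\sqrt{1+q_I^2\lambda^2}$. The second condition becomes
\begin{equation}
(\lambda\A)\,\lambda^{k}=|S^{D-2}|\prod_I\frac{\lambda^{-1}+\sqrt{\lambda^{-2}+q_I^2}}{2}.\label{lambda}
\end{equation}
At fixed $\lambda\A$, the left side increases from $0$ to $\infty$ with $\lambda$. The right side is positive and decreasing, so there is one root.

When (\ref{frame}) holds, $J_I=2\E\alpha_I/\Xi_I$ and $\delta\ln W=\sum_I2(\alpha_I/l)\,\delta(\alpha_I/l)/\Xi_I$. Hence $\Theta=0$, and we have our main result. \emph{For every $D\ge4$ and all variations of the parameters,}
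\begin{equation}
\delta M=\sum_F(T_F\,\delta S_F+\Omega_F\cdot\delta J_F)+V\delta p,\qquad
M=\frac{(m-m_0)\A}{8\pi}\Big(\sum_I\frac{2}{\Xi_I}-\ep\Big),\label{law}
\end{equation}
\emph{and the thermodynamic volume is}
\begin{equation}
\boxed{\;V=\A\int_{r_0}^{r_+}w(r^2)\,r^{-\ep}\,dr+\frac{2(m-m_0)\A}{(D-1)(D-2)}\sum_I\frac{\alpha_I^2}{\Xi_I}\;}\label{main}
\end{equation}
\emph{with $w$ determined by (\ref{orth}), and $\lambda$ and $\alpha_I$ by (\ref{frame}).} The Euclidean formulae follow by continuation, with $\alpha_I^2\to-\alpha_I^2$.

As a check, take Kerr--AdS in the non--rotating frame of ref.~\cite{GPP}, with distinct non--zero $a_I^2$. It has $b_i=0$ and
\begin{equation}
P^0=\prod_I(z+a_I^2),\quad \Phi=\Big(1+\frac{z}{l^2}\Big)P^0,\quad P^I=\frac{a_I\Phi}{z+a_I^2},\quad \A=\frac{|S^{D-2}|}{\prod_I(1-a_I^2/l^2)}.
\end{equation}
Thus $\lambda=1$ and $\alpha_I=a_I$. The endpoints are zeros of $P^0$, so (\ref{orth}) is solved by
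\begin{equation}
(D-1)\,w(x^2)\,x^{-\ep}=\frac{d}{dx}\big[x^{1-\ep}P^0(x^2)\big].
\end{equation}
Evaluating $w=w_AP^A$ at $z=-a_I^2$ gives $(D-1)w_I=-2a_I/\Xi_I$, so (\ref{frame}) holds. Also $\Vg=r_+A_H/(D-1)$. We recover the mass and angular momenta of ref.~\cite{GPP} and the volume (\ref{cgkp}).

In this example $t_F=0$ on the axes, which causes no difficulty. By (\ref{local}) and (\ref{ZF}), the combination $T_F\delta S_F+\Omega_F\cdot\delta J_F$ is regular at $t_F=0$. It vanishes on a smooth axis, where $t_F=0$ and $e_F/Y_\mu'(y)$ has constant components.

\emph{No other time translation extends Kerr--AdS thermodynamics.} More precisely, suppose that $\partial_t$ is assigned independently of $m$, and that functions $M'$ and $V'$ obey the First Law in (\ref{law}) with the face charges defined above. Suppose that $\partial_t$, $M'$ and $V'$ are analytic on a connected open set of parameters that includes Kerr--AdS solutions, and that $\partial_t$ and $M'$ are the standard ones on those solutions. Then (\ref{frame}) holds, $M'=M$ and $V'=V$.

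To prove this, fix $l$. By (\ref{first}), $\Theta=\delta(M-M')$ is a closed form on parameter space. But $\Theta$ is $m-m_0$ times a one--form containing neither $m$ nor $\delta m$, so it is closed only if that one--form vanishes:
\begin{equation}
\delta\ln W=\lambda q_I\,\delta(l\omega^I).
\end{equation}
The $\omega^I$ are independent along the Kerr--AdS family. Near that family, therefore, $\ln W$ is a function of the $l\omega^I$ alone, with gradient $\lambda q_I$. This function is known from Kerr--AdS itself, so the two equations in (\ref{frame}) hold nearby. By analyticity they hold everywhere, and the second prevents any $\Xi_I$ from changing sign. Finally, $\delta(M-M')=(V-V')\delta p$ shows that $M-M'$ depends locally only on $p$. It vanishes on Kerr--AdS, so $M'=M$ and $V'=V$.

\section{Exploring the Volume Formula}

We begin with the sign of (\ref{main}) in Lorentzian signature. By (\ref{w}), $w(z)/z^\ep$ is an average of $\prod_i(z+|x_i|^2)$ with positive weight. It is positive for $z>r_0^2$, so $\Vg>0$. (For odd $D$, write the integral as $\frac12\int w\,dz/z$.) The second term of (\ref{main}) has the sign of $M$. In every dimension, then,
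\begin{equation}
M\ge0\quad\Longrightarrow\quad V\ge\Vg>0 .
\end{equation}

For an explicit example beyond four dimensions, take $D=6$, and let the imaginary part of $x_i$ run over $[n_i-d_i,n_i+d_i]$. Put $A_i=n_i^2+d_i^2/3$ and $B_i=n_i^4+2n_i^2d_i^2+d_i^4/5$. Solving (\ref{orth}) gives
\begin{equation}
V=\A\left[\frac{r_+^5}{5}+\frac{B_1-B_2}{A_1-A_2}\,\frac{r_+^3}{3}+\frac{A_2B_1-A_1B_2}{A_1-A_2}\,r_+
+\frac{m}{10}\left(\frac{\alpha_1^2}{\Xi_1}+\frac{\alpha_2^2}{\Xi_2}\right)\right].
\end{equation}

In four dimensions and Euclidean signature, set $x_1=n+a\cos\theta$ and
\begin{gather}
\Phi=\frac{z^2}{l^2}+\Big(1-\frac{6n^2+a^2}{l^2}\Big)z+(n^2-a^2)\Big(1-\frac{3n^2}{l^2}\Big),\\
P^0=\lambda\,(z-n^2-a^2-2as),\qquad P^1=aK+\omega P^0 .
\end{gather}
Then $[u_0]=d\tau/\lambda-(2n\cos\theta-2s-a\sin^2\theta)(d\phi-\omega\,d\tau)/K$, so $s$ distributes the Misner strings and $K$ sets the conical deficit. The metric of refs.~\cite{MacDonald,Mann} has $s=\omega=0$ and $\lambda=K=\chi^2\equiv1+a^2/l^2$.

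We find $\A=4\pi/\lambda K$, $w=z-n^2-a^2/3$ and $w_1=2\hat a/3K$, where $\hat a=a+3s$. The Euclidean form of (\ref{frame}) is $3\lambda w_1=2l^2\omega/(1+l^2\omega^2)$ and $\lambda^2(1+l^2\omega^2)=K$. For $K>\hat a^2/l^2$ its solution is $\lambda^2=K-\hat a^2/l^2$ and $l^2\omega=\hat a/\lambda$. Therefore
\begin{equation}
M=\frac{m\lambda}{K^2},\qquad J=-\frac{m\hat a}{K^2},\qquad
V=\frac{4\pi}{3\lambda K}\left[r_+(r_+^2-3n^2-a^2)-\frac{m\hat a^2}{K}\right].\label{V4}
\end{equation}
With $n_\pm=n\mp s$ and $\mathcal H_\pm=1+(a^2\pm4an)/l^2$, the strings at $\cos\theta=\pm1$ have
\begin{gather}
T_\pm=\frac{\mathcal H_\pm}{4\pi\lambda n_\pm},\qquad S_\pm=-\frac{\pi r_+n_\pm}{K},\qquad \Omega_\pm=\omega\pm\frac{K}{2\lambda n_\pm},\nonumber\\
J_\pm=\pm\frac{r_+n_\pm}{2K^2}\left[\mathcal H_\pm-n_\pm\left(\frac{3(n\pm a)}{l^2}-\frac{(n\mp a)(l^2-3n^2)}{l^2r_+^2}\right)\right].
\end{gather}
The bolt has $S_H=\pi(r_+^2-n^2-a^2-2as)/K$ and $J_H=J-J_+-J_-$. Continuing $a$, $n$ and $s$ to imaginary values gives the Lorentzian volume for any $s$ and any $K>0$:
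\begin{equation}
V=\frac{4\pi}{3K\sqrt{K+(a+3s)^2/l^2}}\left[r_+(r_+^2+3n^2+a^2)+\frac{m(a+3s)^2}{K}\right].
\end{equation}
This covers the asymmetric case left open in refs.~\cite{RR,TA}. For $s=0$ and $K=1-a^2/l^2$ it is the volume of ref.~\cite{RR}. For $a=s=0$ and $K=1$, eq.~(\ref{V4}) is the Taub--bolt volume of ref.~\cite{Johnson}. The string terms then add up to $\frac1{2n}\delta\big[n^3\big(1-3(n^2+r_+^2)/l^2\big)/r_+\big]$, which is the Euclidean form of the Misner term of ref.~\cite{HKM}.

Now take the azimuthal vector of ref.~\cite{MacDonald}, that is, $s=0$ and $K=\chi^2$. Then $\lambda=1$, $\omega=a/l^2$, and $\mathcal G/T_H$ equals the action found by Mann \cite{Mann}. The volume is
\begin{equation}
V=\frac{4\pi}{3\chi^2}\left[r_+(r_+^2-3n^2-a^2)-\frac{ma^2}{\chi^2}\right].\label{Vbolt}
\end{equation}
This agrees with eq.~(12) of ref.~\cite{MacDonald} at $a=0$, but not in general. The formula given there cannot reduce to the Kerr--AdS volume: at $n=0$ it grows like $8\pi a^2l^2/3r_+$ as $l\to\infty$, whereas (\ref{cgkp}) stays finite.

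The positivity question of ref.~\cite{MacDonald} can be settled for (\ref{Vbolt}). Let $a,n>0$ and $r_+>a+n$, so that $U_0>0$ everywhere. Impose the periodicity condition used there, $2nY_0'(r_+)=\chi^2(r_+^2-n^2-a^2)$. \emph{Then $V>0$.}

To see this, choose units with $r_+=1$ and put $d=1-a^2$. The condition becomes $E_0+E_1/l^2=0$, where
\begin{equation}
E_0=a^2(1+2n)-(1-2n)(1-n^2),\qquad E_1=6n(1-n^2)^2-a^2(2n+6n^3+d-n^2).
\end{equation}
Suppose that $d<2n$. If $n\ge\frac12$, then $E_0>0$ directly. If $n<\frac12$, then $a^2>1-2n$ gives $E_0>(1-2n)(2n+n^2)>0$. Also, $a<1-n$ gives $E_1>n(1-n)^2[6(1+n)^2-4-6n^2]>0$. This contradicts the condition, so $n\le d/2$. Eliminating $m$ from (\ref{Vbolt}),
\begin{equation}
\frac{3\chi^4}{2\pi}\,V=\big[d(1+d)-n^2(7-d)\big]+\frac{a^2}{l^2}\big[d-3n^2a^2+3n^4\big].
\end{equation}
The first bracket is at least $d(4-3d+d^2)/4>0$. The second is positive because $na<\frac14$ implies $3n^2a^2<n<d$. This proves the claim.

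The periodicity condition does not make the strings disappear. In fact, for $a,n>0$ and $r_+>a+n$, no lattice of identifications of $(\tau,\phi)$ gives a smooth space. This extends to $\Lambda<0$ a result of Chen and Teo \cite{CT}; see also ref.~\cite{GMS}. Let $v_F=4\pi e_F/Y_\mu'(y)$. Smoothness at the two poles of the bolt requires $(v_H,v_+)$ and $(v_H,v_-)$ each to be a basis of the lattice \cite{CT}. Their determinants would then have equal magnitude, which means
\begin{equation}
\frac{r_+^2-(n+a)^2}{\mathcal H_+}=\frac{r_+^2-(n-a)^2}{\mathcal H_-}.
\end{equation}
This is impossible, since the left side has the smaller numerator and the larger denominator, and all four are positive.

A First Law with a single entropy does hold along certain families, in any $D$. Suppose that $v_F=\beta_Fv_H+2\pi\beta_F^I\partial_I$ with constant coefficients for every face. Then $T_F=T_H/\beta_F$ and $\Omega_F^I=\Omega_H^I+2\pi T_H\beta_F^I/\beta_F$, and (\ref{law}) becomes
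\begin{equation}
\delta M=T_H\,\delta S+\Omega_H\cdot\delta J+V\delta p,\qquad S=\sum_F\frac{S_F+2\pi\beta_F^IJ_{F,I}}{\beta_F}.
\end{equation}
For Taub--bolt, with $\beta_\pm=\frac12$ and $\beta^1_\pm=\pm1$, this gives the known value $S=5\pi n^2$ as $l\to\infty$ at $r_+=2n$. The excess over a quarter of the bolt area is the Misner string entropy discussed in ref.~\cite{HH}.

\section{Conclusion}

We have derived the First Law, the Smarr relation and the thermodynamic volume (\ref{main}) of Kerr--NUT--AdS in all dimensions. Rotation and nut charge enter the volume in two ways. The ranges of the angular coordinates fix the polynomial $w$ that is integrated up to the horizon. The choice of azimuthal vectors then fixes the normalization $\A$ and the effective rotation parameters $\alpha_I$, which replace the $a_I$ of (\ref{cgkp}). In four dimensions this gives the volume for arbitrary string placement, and a Kerr--bolt--AdS volume that is provably positive under the periodicity condition.

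Our results are identities of classical mechanics, and we do not claim a statistical meaning for the individual $T_F$ and $S_F$ of the strings. In odd dimensions the zeros of mass and volume are set by the subtraction described in Section 3, and it would be useful to compare it with holographic renormalization. Electric charge and acceleration are not covered here.

\section*{Appendix}

\paragraph{The Komar currents.}
Put $e_j=e(z_j)$. From (\ref{metric}), $G(e_j,\cdot)=Y_ju_j$ and $G^{-1}=\sum_je_j\otimes e_j/Y_jU_j$. Differentiate the first relation with respect to $x_\mu$. Of the $e_j$, only $e_\mu$ depends on $x_\mu$, and $u_j'(z_\mu)=U_\mu/(z_\mu-z_j)$ for $j\ne\mu$. We obtain
\begin{equation}
\K^\mu=\frac{\rho}{U_\mu}\Big[Y_\mu\sum_{j\ne\mu}\frac{e_j\otimes\partial_\mu u_j}{U_j}+e_\mu\otimes f_\mu\Big],\qquad
f_\mu=\partial_\mu\Big(\frac{Y_\mu}{U_\mu}\Big)u_\mu-\sum_{j\ne\mu}\frac{2x_\mu Y_ju_j}{U_j(z_\mu-z_j)}.\label{K}
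\end{equation}
This is smooth on the closed coordinate region. On a face $x_\mu=y$ only the term $e_F\otimes f_\mu$ survives.

For $\nu\ne\mu$, the quantity $\rho u_\nu/U_\mu U_\nu$ depends on $x_\nu$ only through the factor $x_\nu^{-\ep}/(y^2-x_\nu^2)$. With (\ref{h}), this gives
\begin{equation}
\partial_\nu\Big[\frac{\rho\,x_\nu Y_\nu u_\nu}{U_\mu U_\nu}\Big]=\frac{\rho\,u_\nu}{U_\mu U_\nu}\Big[h(z_\nu)+\frac{2y^2Y_\nu}{y^2-z_\nu}\Big].
\end{equation}
For the constant node the corresponding bracket is $h(0)+2\Phi(0)=0$. Since $yY_\mu'(y)=h(y^2)$, on the face we have
\begin{equation}
\frac{y\rho}{U_\mu}f_\mu+\sum_{\nu\ne\mu}\partial_\nu\Big[\frac{\rho\,x_\nu Y_\nu u_\nu}{U_\mu U_\nu}\Big]
=\frac{\rho}{U_\mu}\sum_j\frac{h(z_j)u_j}{U_j}=\frac{\rho}{U_\mu}\big[h-\gamma(z-y^2)u_\mu\big].
\end{equation}
The last step is Lagrange interpolation, as $h$ has degree $N$ and leading coefficient $\gamma$. Integrate over $F$. The total derivatives contribute only at $r=R$, because $Y_\nu$ vanishes at every other endpoint. This proves (\ref{QF}). On a string $U_\mu=(y^2-r^2)u_0'(y^2)$, so the $m$--dependent part of the last term of (\ref{QF}) tends to
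\begin{equation}
-\frac{2m\eta_F}{y}\int_{x_\mu=y}\frac{\sigma\,u_0(z)}{u_0'(y^2)}.\label{edge}
\end{equation}

The $m$--dependent part of $\K^0$ is found by replacing $Y_0$ with $-2mr^{1+\ep}$ in (\ref{K}) and dropping the other $Y_j$. Let $L_j=u_0/[(z-z_j)u_0'(z_j)]$ for $j\neq0$. As $r\to\infty$,
\begin{equation}
\frac{r\,\partial_ru_j}{U_j}\to2L_j,\qquad r^{-\ep}e_0\,\partial_r\Big(\frac{r^{1+\ep}}{U_0}\Big)\to-(D-3)\,\xi .
\end{equation}
Interpolation at the nodes $j\ne0$ gives $\sum_{j\ne0}e_j\otimes L_j=\id-\xi\otimes u_0$. The limit of this part of $\K^0$ is therefore $m\sigma[2(D-1)\xi\otimes u_0-4\cdot\id]$. Integrating over the $x_i$ gives the flux used in (\ref{master}).

\paragraph{The variational identity.}
The rescaling
\begin{equation}
x_\mu\to cx_\mu,\quad \Phi(z)\to c^{2N}\Phi(z/c^2),\quad b_\mu\to c^{D-1}b_\mu,\quad P^A(z)\to c^{2N-1}P^A(z/c^2)
\end{equation}
leaves the metric unchanged. It sends $\lambda\to c\lambda$ and $\A\to c^{1-D}\A$, and preserves every quantity in (\ref{first}). For odd $D$ we use it to arrange $\delta\Phi(0)=0$.

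Vectors are varied by varying their components in the basis $\partial_A$. Define a matrix $B$ by $B\zeta=\langle\zeta,\delta P^A\rangle\partial_A$. With $\delta Y_\mu$ and $\delta\rho$ taken at fixed $x$, we have
\begin{equation}
\delta e_F=Be_F+2y\,\delta y\;e'(y^2),\qquad \delta\rho=-\rho\tr B,\qquad \delta Y_\mu(y)=-Y_\mu'(y)\,\delta y.\label{vars}
\end{equation}
From (\ref{TF}), (\ref{SJ}) and $\langle e_F,Q_F\rangle=c_FY_\mu'(y)$, the terms in $\delta t_F$ cancel in the combination
\begin{equation}
Z_F\equiv\langle\delta e_F,Q_F\rangle-c_F\,\delta\big[Y_\mu'(y)\big]=-16\pi\,(S_F\,\delta T_F+J_F\cdot\delta\Omega_F).\label{ZF}
\end{equation}
Differentiate (\ref{QF}) at $z=y^2$, using (\ref{edge}) and $2h'(y^2)=Y_\mu''-\ep Y_\mu'/y$:
\begin{equation}
2y\,Q_F'(y^2)\doteq c_F\Big(Y_\mu''-\frac{\ep Y_\mu'}{y}\Big)-\eta_F\Big(2\gamma\int_F\rho+4m\int_{x_\mu=y}\sigma\Big).
\end{equation}
The integral of $\sigma$ is present only for strings. In $Z_F$ the terms containing $Y_\mu''$ now cancel, and (\ref{vars}) leaves
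\begin{equation}
Z_F\doteq\langle Be_F,Q_F\rangle-\eta_F\,\delta y\Big(2\gamma\int_F\rho+4m\int_{x_\mu=y}\sigma\Big)-c_F\,y^\ep\big(x^{-\ep}\delta Y_\mu\big)'\Big|_{x=y}.\label{three}
\end{equation}
We sum the three terms over the faces in turn.

By (\ref{master}), the first term gives
\begin{equation}
2(D-1)m\A\,\langle B\xi,w\rangle-4m\A\tr B+2\gamma\Vg\tr B.\label{s1}
\end{equation}
The second is the change in $2\gamma\int\rho$ and in $4m\int\sigma$ caused by moving the endpoints. Allowing for the change in the integrands, it gives
\begin{equation}
-2\gamma\,(\delta\Vg+\Vg\tr B)+4m\,(\delta\A+\A\tr B).\label{s2}
\end{equation}
For the third, define $\Psi(x^2)=x^\ep(x^{-\ep}\delta Y_\mu)''$. The term in $\delta b_\mu$ drops out, so $\Psi$ is the same for all $\mu$. It is a polynomial of degree at most $N-1$, and its coefficient of $z^{N-1}$ is $D\,\delta\gamma$. For odd $D$ it vanishes at $z=0$, because $\delta\Phi(0)=0$. Hence, by Lagrange interpolation,
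\begin{equation}
\sum_\mu\partial_\mu\Big[\frac{\rho\,x_\mu^\ep}{U_\mu}\big(x_\mu^{-\ep}\delta Y_\mu\big)'\Big]=\rho\sum_j\frac{\Psi(z_j)}{U_j}=D\rho\,\delta\gamma .
\end{equation}
The flux of this current through $r=R$ is $\A\,(r^{-\ep}\delta Y_0)'\doteq-2\A\,\delta m$. Integrating, we find that the third term of (\ref{three}) sums to
\begin{equation}
2\A\,\delta m-D\,\Vg\,\delta\gamma.\label{s3}
\end{equation}

Add (\ref{s1}), (\ref{s2}) and (\ref{s3}). The traces cancel, and comparison with (\ref{G}) and (\ref{ZF}) gives
\begin{equation}
-\sum_F(S_F\,\delta T_F+J_F\cdot\delta\Omega_F)\doteq\delta\mathcal G-\Vg\,\delta p+\E\,\delta\ln\A+(D-1)\E\,\langle B\xi,w\rangle .
\end{equation}
Since $B\xi=\xi\,\delta\ln\lambda+\lambda\,\delta\omega^I\partial_I$, the last two terms equal $\E\,\delta\ln W-J\cdot\delta\omega$. Inserting the definition of $\mathcal G$,
\begin{equation}
\delta M\doteq\sum_F(T_F\,\delta S_F+\Omega_F\cdot\delta J_F)+\Vg\,\delta p+J\cdot\delta\omega-\E\,\delta\ln W .
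\end{equation}
Finally, $p\propto l^{-2}$ implies $J\cdot\delta\omega=J\cdot\delta(l\omega)/l+(\omega\cdot J/2p)\,\delta p$. This proves (\ref{first}).

\end{document}
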